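\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Complemented subspaces of spaces of Dirichlet series]{Complemented subspaces and isomorphic classification of weighted Bergman spaces of Dirichlet series}
\author{Claude}
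\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bergman spaces $\cA^p_\mu$ of Dirichlet series are modelled on the Bergman spaces of the disc, which are isomorphic to $\ell^p$. We determine their isomorphic type for every $1\le p<\infty$ and every measure $\mu$: it is the $\ell^p$-sum of a dense sequence of finite-dimensional subspaces of $L^p$. We also identify the algebra $\cH^\infty$ of bounded Dirichlet series. It is isomorphic to the $\ell^\infty$-sum of a dense sequence of finite-dimensional Banach spaces. Hence it contains a complemented copy of the dual of every separable Banach space, and it fails the approximation property. The new tool is a construction which places any finite-dimensional subspace of $L^p$, almost isometrically and almost contractively complemented, in a space spanned by Walsh functions.
\end{abstract}

\section{Introduction}

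Hedenmalm, Lindqvist and Seip \cite{HLS} founded the modern theory of spaces of Dirichlet series with their study of $\cH^2$ and of its multiplier algebra $\cH^\infty$, the Dirichlet series which are bounded in the right half-plane. The intermediate spaces $\cH^p$ are due to Bayart \cite{Bay}. Bergman spaces came next, first for $p=2$ in the work of McCarthy \cite{McC}, and then for all $1\le p<\infty$ in that of Bailleul and Lef\`evre \cite{BL}. There is one such space $\cA^p_\mu$ for each probability measure $\mu$ on $(0,\infty)$ whose support contains $0$. The standard spaces $\cA^p_\alpha$, $\alpha>-1$, correspond to the densities proportional to $\sigma^\alpha e^{-2\sigma}$.

G\'omez-Cabello, Lef\`evre and Queff\'elec \cite{GLQ} found the exact order of growth of the point evaluations on $\cA^p_\alpha$. Their method rests on the fact that the Riemann--Liouville operator of order $t$ maps $\cA^p_{\alpha+tp}$ isomorphically onto $\cA^p_\alpha$, modulo constants. Thus, for a given $p$, the whole scale consists of copies of a single Banach space, and one would like to know which space this is.

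In the disc the answer is $\ell^p$, by a theorem of Lindenstrauss and Pe\l czy\'nski \cite{LP}. The atomic decomposition of Coifman and Rochberg \cite{CR} is a concrete form of this fact. For Dirichlet series, much less is known. The monomials form a basis of $\cH^p$ and of $\cA^p_\mu$ when $1<p<\infty$ (\cite{AOS}, \cite{BL}). Very recently, Ma, Lu and Zu \cite{MLZ} answered questions from \cite{AOS} and \cite{SS} by proving that $\cH^1$ has a basis, and that $\cH^p$ has no local unconditional structure for $1\le p<\infty$, $p\ne2$. Their work is the closest to ours. Its key step is that translation-invariant subspaces of $L^p(G)$, with $G$ finite and abelian, are uniformly complemented in $\cH^p$. To our knowledge, none of these spaces had been identified up to isomorphism for $p\neq2$.

The paper is arranged as follows. Section \ref{sec:spaces} collects the background. In Section \ref{sec:walsh} we prove that translation invariance is, up to complementation, no restriction at all: every finite-dimensional subspace of $L^p$ is well complemented in a space spanned by Walsh functions. In Section \ref{sec:hardy} we deduce that the same is true in $\cH^p$, for all $1\le p\le\infty$. The main result is Theorem \ref{MAIN}, in Section \ref{sec:main}. Let $U_p$ be the $\ell^p$-sum of a sequence which is dense, for the Banach--Mazur distance, among the finite-dimensional subspaces of $L^p$. We prove that
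\begin{equation}\label{eq:intro}
\cA^p_\mu\simeq U_p\quad\text{for all $1\le p<\infty$ and all $\mu$},\qquad\text{and}\qquad \cH^\infty\simeq U_\infty .
\end{equation}
No regularity is required of $\mu$. The space $U_\infty$ is Johnson's universal dual space \cite{Joh}. We draw the following conclusions.
\begin{itemize}
\item The algebra $\cH^\infty$, that is, $H^\infty$ of the infinite polydisc, fails the approximation property. The dual of every separable Banach space is isomorphic to one of its complemented subspaces.
\item The duals of $\cH^1$ and $\cA^1_\mu$ fail the approximation property. In the disc, the dual of $H^1$ has this property, by a theorem of Jones \cite{Jon}.
\item For $p\ne2$, the identity of $\cA^p_\mu$ does not factor through $\ell^p$, so that there is no atomic decomposition of Coifman--Rochberg type, whatever the atoms. Moreover, the dual of $\cA^p_\mu$ is not isomorphic to any $\cA^q_\nu$, whatever the pairing.
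\end{itemize}
The first item settles the Dirichlet series version of the classical approximation problem for $H^\infty$. Our proof uses an unbounded number of primes and gives no information on $H^\infty(\D)$.

All spaces are complex. We write $X\simeq Y$ for isomorphism, $p'$ for the conjugate exponent, and $1/\infty=0$.

\section{Dirichlet series and the spaces $\cH^p$, $\cA^p_\mu$ and $U_p$}\label{sec:spaces}

\subsection{The $\cH^p$ spaces}
For a Dirichlet series $f(s)=\sum_{n\ge1}a_n(f)n^{-s}$, we put $f_\sigma(s)=f(s+\sigma)$. The \emph{frequencies} of $f$ are the numbers $\log n$ with $a_n(f)\ne0$. Let $\mathfrak p_1=2,\mathfrak p_2=3,\dots$ be the primes. Bohr's substitution $z_j=\mathfrak p_j^{-s}$ identifies $\cH^p$ isometrically, for $1\le p\le\infty$, with
\[
H^p(\T^\infty)=\{F\in L^p(\T^\infty):\widehat F(\alpha)=0\text{ whenever some }\alpha_j<0\}.
\]
We refer to \cite{DGMS} for this and for the following standard facts. We have $|a_n(f)|\le\|f\|_{\cH^p}$, and $\|f_\sigma\|_{\cH^p}$ is a non-increasing function of $\sigma\ge0$. Setting all but finitely many variables equal to $0$ is a contraction. So is the operator
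\[
\Pi_Nf=\sum_{m\text{ odd}}a_{2^Nm}(f)\,m^{-s},
\]
which extracts the coefficient of $z_1^N$. Finally, the unit ball of $\cH^\infty$ is weak-star compact, hence compact for coefficientwise convergence.

For $L>0$, let $V_L$ multiply $a_n$ by $v(L^{-1}\log n)$, where $v$ is the even continuous function equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and affine in between.

\begin{lemma}\label{lem:mult}
Let $1\le p\le\infty$. Then $\|V_L\|\le3$ on $\cH^p$. If all the frequencies of $f$ are at least $L$, then $\|f_\tau\|_{\cH^p}\le e^{-\tau L}\|f\|_{\cH^p}$ for $\tau>0$.
\end{lemma}

\begin{proof}
Let $m(u)=\int_\R e^{-iut}k(t)\,dt$ with $k\in L^1(\R)$. Multiplying $a_n$ by $m(\log n)$ amounts to integrating the rotations by $(\mathfrak p_j^{-it})_j$ against $k(t)\,dt$, so this operation has norm at most $\|k\|_1$. For $V_L$, the function $k$ is a de la Vall\'ee Poussin kernel. For the second assertion take $m(u)=e^{-\tau L}e^{-\tau|u-L|}$. It equals $e^{-\tau u}$ for $u\ge L$, and $k$ is $e^{-\tau L}$ times a modulated Poisson kernel.
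\end{proof}

\subsection{The $\cA^p_\mu$ spaces}
Throughout, $\mu$ and $\nu$ are probability measures on $(0,\infty)$ which give positive mass to every interval $(0,b)$. For $1\le p<\infty$, the space $\cA^p_\mu$ is the completion of the Dirichlet polynomials for the norm
\[
\|f\|_{\cA^p_\mu}=\Big(\int_0^\infty\|f_\sigma\|_{\cH^p}^p\,d\mu(\sigma)\Big)^{1/p}.
\]
It is isometric to a subspace of $L^p(\T^\infty\times(0,\infty))$. Operators on $\cA^p_\mu$ will be defined on Dirichlet polynomials and extended by density.

\subsection{The $U_p$ spaces}
We write $X\prec_CY$ if there are operators $J:X\to Y$ and $R:Y\to X$ with $RJ=\Id$ and $\|J\|\,\|R\|\le C$. We write $X\prec Y$ if this holds for some $C$, that is, if $X$ is isomorphic to a complemented subspace of $Y$. This relation is transitive, the constants being multiplied, and it passes to duals. If $X\prec Y$ and $Y$ has the approximation property, then so does $X$.

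Let $\cE_p$ be the class of finite-dimensional subspaces of $L^p$-spaces. Up to isometry, $\cE_\infty$ contains all finite-dimensional Banach spaces. Fix a sequence $(E_n)$ in $\cE_p$ which is dense for the Banach--Mazur distance in each dimension, and in which every term occurs infinitely often. Set
\[
U_p=\Big(\bigoplus_nE_n\Big)_{\ell^p}.
\]

\begin{lemma}\label{lem:U}
Let $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item If $X_k\in\cE_p$ for all $k$, then $(\bigoplus X_k)_{\ell^p}\prec U_p$.
\item \emph{(Pe\l czy\'nski's decomposition method.)} If $X\prec U_p$ and $U_p\prec X$, then $X\simeq U_p$.
\item \emph{(Johnson \cite{Joh}.)} If $Y_1\subset Y_2\subset\cdots$ are finite-dimensional subspaces of $Y$ with dense union, then $Y^*\prec(\bigoplus Y_n^*)_{\ell^\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), match the non-zero $X_k$ with terms $E_{n_k}$ at distance at most $2$, the indices $n_k$ being distinct. For (ii), note that $U_p\simeq\ell^p(U_p)\simeq U_p\oplus U_p$. Writing $X\simeq U_p\oplus Y$, we get $X\simeq U_p\oplus X$. Writing $U_p\simeq X\oplus Z$, we get $U_p\simeq\ell^p(X)\oplus\ell^p(Z)\simeq X\oplus U_p$. In (iii), $J$ restricts a functional to each $Y_n$, and $R$ takes the pointwise limit on $\bigcup Y_n$ along a free ultrafilter.
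\end{proof}

The next two classical results will be used only for the corollaries of Section \ref{sec:main}. The first goes back to Enflo, Davie and Figiel for $p>2$ (see \cite[Section 2.d]{LT}), and to Szankowski \cite{Sza} for $p<2$. For the second, see \cite[Section 6.4]{AK}.

\begin{theorem}\label{thm:AP}
If $1\le p<\infty$ and $p\ne2$, then $\ell^p$ has a closed subspace without the approximation property.
\end{theorem}

\begin{theorem}\label{thm:embed}
Let $1\le q,t<\infty$. An infinite-dimensional $L^q$-space contains the spaces $\ell^t_n$ uniformly only if $t=q$, or $t=2$, or $q<t<2$. In each of these cases $\ell^t$ embeds in $L^q(0,1)$.
\end{theorem}

\section{Spaces spanned by Walsh functions}\label{sec:walsh}

\begin{definition}
Let $G$ be a group isomorphic to $\{-1,1\}^k$, and let $A$ be a set of characters of $G$. We denote by $\ell^p_A(G)$ the span of $A$ in $\ell^p(G)$, for the counting measure, and we call it a \emph{Walsh space}.
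\end{definition}

We use the bilinear pairing $\langle f,g\rangle=\sum fg$. The characters of $G$ are real, so they are mutually orthogonal for this pairing.

Our aim is to express the linear equations which define a subspace of $\ell^p_N$ as conditions on a set of characters. To do so we repeat each coordinate $T$ times, where $T$ is a large multiple of $4$.

Let $G_0$ be the group of subsets $I$ of $\{1,\dots,T\}$ under symmetric difference, each set being identified with its complement. We let $|I|\le T/2$ be the size of the smaller representative. Both representatives have sizes of the same parity. The dual group is
\[
\Gamma=\Big\{w\in\{-1,1\}^T:\prod_tw_t=1\Big\},\qquad w(I)=\prod_{t\in I}w_t .
\]
For $b\in4\Z$ with $|b|\le T$, let $\Gamma_b=\{w\in\{-1,1\}^T:\sum_tw_t=b\}$. Its elements have an even number $(T-b)/2$ of negative entries, so $\Gamma_b\subset\Gamma$. Define a function on $G_0$ by
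\[
\varphi_b=\frac1{\#\Gamma_b}\sum_{w\in\Gamma_b}w .
\]
Let $\varphi_b^+$ and $\varphi_b^-$ be the parts of $\varphi_b$ carried by even and odd values of $|I|$. Since $\Gamma_{-b}=-\Gamma_b$, we have $\varphi_{\pm b}=\varphi_b^+\pm\varphi_b^-$.

\begin{lemma}\label{lem:kraw}
Fix $2<q\le\infty$ and $b\in4\Z$. As $T\to\infty$,
\[
\big\|\varphi_b^+-\one_{\{|I|=0\}}\big\|_q=o(1),\qquad
\Big\|\varphi_b^--\frac bT\one_{\{|I|=1\}}\Big\|_q=o\big(T^{1/q-1}\big).
\]
\end{lemma}

\begin{proof}
Put $\theta=1/2-1/q>0$. By symmetry, the mean of $\prod_{t\in I}w_t$ over $\Gamma_b$ depends only on the size $k$ of $I$. Call it $\kappa_k$; it is a normalised Krawtchouk polynomial. We have $\kappa_0=1$ and $\kappa_1=b/T$. Multiplying $\prod_{t\in I}w_t$ by $\sum_tw_t=b$ and averaging gives
\[
b\kappa_k=k\kappa_{k-1}+(T-k)\kappa_{k+1}.
\]
By induction, $\kappa_k=O(T^{-\lceil k/2\rceil})$ for each fixed $k$. There are at most $T^k$ elements with $|I|=k$. Therefore
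\begin{equation}\label{eq:levels}
\big\|\varphi_b\one_{\{|I|=k\}}\big\|_q=
\begin{cases}
O(T^{-k\theta}),&k\text{ even},\\
O(T^{1/q-1-(k-1)\theta}),&k\text{ odd}.
\end{cases}
\end{equation}

Choose $k_0$ with $(k_0-1)\theta>1$, and let $\psi=\varphi_b\one_{\{|I|\ge k_0\}}$. Parseval's identity on $\{-1,1\}^T$ and Stirling's formula give
\[
\sum_{k=0}^T\binom Tk\kappa_k^2=\frac{2^T}{\#\Gamma_b}=O(T).
\]
Hence $\|\psi\|_2=O(T^{1/2})$. Since $\binom Tk\ge\binom T{k_0}$ for $k_0\le k\le T/2$, we also get $\|\psi\|_\infty=O(T^{(1-k_0)/2})$. Thus
\[
\|\psi\|_q\le\|\psi\|_2^{2/q}\|\psi\|_\infty^{1-2/q}=O\big(T^{1/q-(k_0-1)\theta}\big)=o\big(T^{1/q-1}\big).
\]
Together with \eqref{eq:levels} for $2\le k<k_0$, this proves both estimates.
\end{proof}

Now fix $N$ and let $G=G_0^N$. Its characters are the arrays $w=(w_{j,t})\in\Gamma^N$. We write
\[
\rho(w)=\Big(\sum_{t=1}^Tw_{j,t}\Big)_{j\le N}\in\Z^N
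\]
for the vector of row sums. Let $e_{j,t}\in G$ have $\{t\}$ in position $j$ and $\emptyset$ elsewhere. These $NT$ elements are distinct. Define
\[
Sx=\sum_{j=1}^Nx_j\sum_{t=1}^T\one_{\{e_{j,t}\}}\quad(x\in\C^N),\qquad S_p=T^{-1/p}S .
\]
Then $S_p:\ell^p_N\to\ell^p(G)$ is an isometry. The transpose $S^*$ is given by $(S^*f)_j=\sum_tf(e_{j,t})$, so that
\begin{equation}\label{eq:S}
S^*S=T\,\Id,\qquad S^*w=\rho(w)\quad(w\in\Gamma^N).
\end{equation}

\begin{lemma}\label{lem:approx}
Fix $2<q\le\infty$ and $x\in(4\Z)^N$. There is a linear combination $f_x$ of characters $w$ with $\rho(w)=\pm x$ such that $\|f_x-S_qx\|_q\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The function
\[
F=\frac12\Big(\bigotimes_{j}\varphi_{x_j}-\bigotimes_j\varphi_{-x_j}\Big)
=\sum_{\substack{O\subset\{1,\dots,N\}\\ \#O\text{ odd}}}\ \bigotimes_{j\in O}\varphi_{x_j}^-\otimes\bigotimes_{j\notin O}\varphi_{x_j}^+
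\]
is a combination of such characters. The $\ell^q$-norm is multiplicative on tensor products. By Lemma \ref{lem:kraw}, the terms with $\#O\ge3$ have norm $O(T^{3(1/q-1)})=o(T^{1/q-1})$. By the same lemma, the terms with $\#O=1$ add up to $T^{-1}Sx$, with an error of norm $o(T^{1/q-1})$. Take $f_x=T^{1-1/q}F$.
\end{proof}

\begin{theorem}\label{thm:walsh}
Let $1\le p\le\infty$, $E\in\cE_p$ and $\eps>0$. There is a Walsh space such that $E\prec_{1+\eps}\ell^p_A(G)$.
\end{theorem}

\begin{proof}
For $p=2$, any $A$ with $\dim E$ elements will do. Let $p\ne2$. After approximating a basis by simple functions, we may suppose that $E\subset\ell^p_N$.

We first reduce to the case of real vectors. The space
\[
\widetilde E=\{(x,ix)+(\bar y,-i\bar y):x,y\in E\}\subset\ell^p_{2N}
\]
is stable under conjugation, so it has a real basis. The contractions $x\mapsto2^{-1/p}(x,ix)$ and $(a,b)\mapsto2^{1/p-1}(a-ib)$ show that $E\prec_1\widetilde E$. Perturbing the real basis into a rational one, and changing notation, we may assume that $E\subset\ell^p_N$ has a basis in $(4\Z)^N$. Its annihilator $E^\perp$ then has such a basis too.

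Let $R_0=T^{-1/p'}S^*$. By H\"older's inequality it is a contraction from $\ell^p(G)$ to $\ell^p_N$, and $R_0S_p=\Id$ by \eqref{eq:S}. In what follows $E$ is fixed and $T\to\infty$.

\smallskip
\emph{The case $p>2$.} Let $A=\{w:\rho(w)\in E\}$. By \eqref{eq:S}, $R_0$ maps $\ell^p_A(G)$ into $E$. Define $J:E\to\ell^p_A(G)$ by sending each basis vector $x$ to the function $f_x$ of Lemma \ref{lem:approx}, with $q=p$. Then $\|J-S_p|_E\|\to0$. Hence $\|J\|\to1$ and $R_0J\to\Id_E$. For large $T$, the operators $J$ and $R=(R_0J)^{-1}R_0$ have the required properties.

\smallskip
\emph{The case $p<2$.} Let $A=\{w:\rho(w)\notin E^\perp\}$. If $x\in E$ and $w\notin A$, then $\langle Sx,w\rangle=\langle x,\rho(w)\rangle=0$. So $J=S_p|_E$ is an isometry of $E$ into $\ell^p_A(G)$.

Let $c$ be one of the basis vectors of $E^\perp$, and let $f_c$ be given by Lemma \ref{lem:approx} with $q=p'$. It is a combination of characters outside $A$. Consequently, for $f\in\ell^p_A(G)$,
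\[
|\langle R_0f,c\rangle|=|\langle f,S_{p'}c-f_c\rangle|\le\|S_{p'}c-f_c\|_{p'}\|f\|_p=o(1)\|f\|_p .
\]
Fix any projection $P$ of $\C^N$ onto $E$, independent of $T$. For $y\in\C^N$, the vector $y-Py$ is a fixed linear function of the numbers $\langle y,c\rangle$. Hence $(\Id-P)R_0$ has norm $o(1)$ on $\ell^p_A(G)$. The operator $R=PR_0:\ell^p_A(G)\to E$ therefore has norm at most $1+o(1)$, and $RJ=\Id_E$.
\end{proof}

\section{A word on the Hardy spaces}\label{sec:hardy}

We now pass from Walsh functions to Dirichlet polynomials. For finite $p$, this passage is Theorem 3.2 of Ma, Lu and Zu \cite{MLZ}, who build on an embedding from \cite{KQSS} and on an observation of Jeroslow \cite{Jer}. The two steps below follow their argument. We give the details because we need $p=\infty$ and the particular form of the operators.

\begin{theorem}\label{thm:local}
Let $1\le p\le\infty$, $E\in\cE_p$ and $\eps>0$. There are operators $J:E\to\cH^p$ and $R:\cH^p\to E$ with
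\[
RJ=\Id,\qquad\|J\|\le1,\qquad\|R\|\le1+\eps .
\]
Moreover, the range of $J$ consists of Dirichlet polynomials supported on odd integers, and $Rf=\sum_{m\le M}a_m(f)y_m$ for some $M$ and some $y_m\in E$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:walsh}, it is enough to treat $E=\ell^p_A(\{-1,1\}^k)$. For $D\subset\{0,1\}^b$, let $L^p_D$ be the span in $L^p(\T^b)$ of the monomials $z^\alpha$, $\alpha\in D$.

\smallskip
\emph{Step 1: $E\prec_{1+\eps}L^p_D$ for some $D$.} For $r\ge2$, let $h_\pm(z)$ be the positive multiple of $\prod_{j\le r}(1\pm z_j)$ of norm one in $L^p(\T^r)$. For a function $g$ on $\{-1,1\}$ and a polynomial $F$ on $\T^r$, put
\[
ug=g(1)h_++g(-1)h_-,\qquad (u'F)(\eta)=\Lambda\big(F(\eta\,\cdot)\big)\quad(\eta=\pm1),
\]
where the functional $\Lambda$ is chosen as follows.

If $p=\infty$, $\Lambda$ is evaluation at $(1,\dots,1)$. The Cauchy--Schwarz inequality, applied to the first two factors, gives $|h_+|+|h_-|\le1$. So $\|u\|\le1$, $\|u'\|\le1$ and $u'u=\Id$.

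If $p<\infty$, let $\Omega=\{|h_+|>|h_-|\}$ and $\Lambda F=\int_\Omega F\,\overline{h_+}\,|h_+|^{p-2}$. The sets $\Omega$ and $-\Omega$ are disjoint, so $\|u'\|\le1$ by H\"older's inequality. Moreover
\[
\int_{\T^r\setminus\Omega}|h_+|^p\le\int_{\T^r}|h_+h_-|^{p/2}=\vartheta^r,
\]
where $\vartheta<1$ because $|1+z|$ and $|1-z|$ are not proportional on $\T$. Thus $u$ differs by $o(1)$, as $r\to\infty$, from the contraction $u_0g=g(1)h_+\one_\Omega+g(-1)h_-\one_{-\Omega}$. Since $u'u_0=(\int_\Omega|h_+|^p)\Id$, we obtain $\|u\|\le1+o(1)$ and $u'u\to\Id$.

In both cases $u$ and $u'$ send even functions to even functions and odd functions to odd functions. Split $b=kr$ variables into $k$ blocks of size $r$. Let $D$ be the set of $\alpha\in\{0,1\}^b$ such that the character $\eta\mapsto\prod_i\eta_i^{d_i}$ belongs to $A$, where $d_i$ is the degree of $z^\alpha$ in block $i$. Then $u^{\otimes k}$ maps $E$ into $L^p_D$, and $u'^{\otimes k}$ maps $L^p_D$ into $E$. Acting on one block at a time, we see that their norms are at most $\|u\|^k$ and $1$. Their composition tends to $\Id_E$ as $r\to\infty$. Composing with its inverse finishes Step 1.

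\smallskip
\emph{Step 2: $L^p_D\prec_1\cH^p$.} Consider the affine forms
\[
1-\alpha_i\quad(i\le b),\qquad\sum_{\gamma_i=0}\alpha_i+\sum_{\gamma_i=1}(1-\alpha_i)-1\quad(\gamma\in\{0,1\}^b\setminus D).
\]
Write them as the coordinates of $c+B\alpha\in\Z^d$, and let $B_i$ be the columns of $B$. An integer vector $\alpha\ge0$ satisfies $c+B\alpha\ge0$ exactly when $\alpha\in D$. For $z\in\T^b$ and $y\in\T^d$, set
\begin{align*}
(JF)(z,y)&=y^cF(z_1y^{B_1},\dots,z_by^{B_b}),\\
(RH)(z)&=\int_{\T^d}y^{-c}H(z_1y^{-B_1},\dots,z_by^{-B_b},y)\,dy .
\end{align*}
By rotation invariance, $J$ is an isometry, $R$ is a contraction, and $RJ=\Id$. We have $Jz^\alpha=z^\alpha y^{c+B\alpha}$, which is analytic for $\alpha\in D$. For $H\in H^p(\T^{b+d})$, we have
\[
RH=\sum_{\alpha\in D}\widehat H(\alpha,c+B\alpha)z^\alpha\in L^p_D .
\]
It remains to assign the $b+d$ variables to distinct odd primes, and to extend $R$ to $\cH^p$ by first setting the other variables equal to $0$.
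\end{proof}

\begin{corollary}\label{cor:hardy}
For $1\le p\le\infty$, we have $U_p\prec\cH^p$.
\end{corollary}

\begin{proof}
Let $J_n,R_n$ be given by Theorem \ref{thm:local} for $E_n$ and $\eps=1$. Write $z=(z_1,z')$, so that $J_nx$ depends only on $z'$. The points $\zeta_n=1-2^{-n}$ form an interpolating sequence in $\D$. By the theorems of Carleson and P.~Beurling \cite[Chapter VII]{Gar}, the map $F\mapsto((1-\zeta_n)^{1/p}F(\zeta_n))_n$ is bounded from $H^p(\D)$ to $\ell^p$, and there are $\psi_n\in H^\infty(\D)$ with $\psi_n(\zeta_m)=\delta_{nm}$ and $\sum|\psi_n|\le C$. Put
\[
k_n(z_1)=(1-\zeta_n)^{-1/p}\Big(\frac{1-\zeta_n^2}{1-\zeta_nz_1}\Big)^{2/p},
\]
so that $\|k_n\|_p\le2$. For $x=(x_n)\in U_p$ and $f\in\cH^p$, define
\[
Jx=\sum_n\psi_n(z_1)k_n(z_1)(J_nx_n)(z'),\qquad Rf=\big((1-\zeta_n)^{1/p}R_nf(\zeta_n,\cdot)\big)_n .
\]
Here $f(\zeta_n,\cdot)$ is the Poisson integral in the first variable. We have $|Jx|\le C\sup_n|k_nJ_nx_n|$, whence $\|J\|\le2C$. The operator $R$ is bounded by Fubini's theorem. The series defining $Jx$ converges in $L^1(\T^\infty)$, by dominated convergence, so it may be evaluated termwise at $z_1=\zeta_n$. This gives $RJ=\Id$.
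\end{proof}

\section{Main result}\label{sec:main}

For a Dirichlet polynomial $f$ and a Borel set $I\subset(0,\infty)$, we write
\[
\|f\|_I=\Big(\int_I\|f_\sigma\|_{\cH^p}^p\,d\mu(\sigma)\Big)^{1/p},\qquad\|f\|=\|f\|_{\cA^p_\mu}.
\]

\begin{lemma}\label{lem:into}
For $1\le p<\infty$ and every $\eta>0$, we have $U_p\prec_{1+\eta}\cA^p_\mu$.
\end{lemma}

\begin{proof}
Let $0<\eps<1$ and $\eps_n=2^{-n}\eps$. Take $J_n,R_n$ from Theorem \ref{thm:local} for $E_n$ and $\eps$. If $R_nf=\sum_{m\le M}a_m(f)y_m$, then
\[
\|R_nf-R_nf_\sigma\|_{E_n}\le\|f_\sigma\|_{\cH^p}\sum_{m\le M}(m^\sigma-1)\|y_m\|_{E_n}.
\]
So there is $\tau_n>0$ such that, for every Dirichlet polynomial $f$,
\begin{equation}\label{eq:Rn}
\|R_nf\|_{E_n}\le(1+2\eps)\|f_\sigma\|_{\cH^p}\qquad(0<\sigma\le\tau_n).
\end{equation}

Let $c_N=\int2^{-Np\sigma}d\mu(\sigma)$, and consider the probability measures $d\mu^N=c_N^{-1}2^{-Np\sigma}d\mu$. For each $b>0$ we have $c_N\ge2^{-Npb/2}\mu((0,b/2])$, so $\mu^N((b,\infty))\to0$ as $N\to\infty$. For each $N$ we have $\mu^N((0,a))\to0$ as $a\to0$. We may therefore choose inductively integers $N_1<N_2<\cdots$ and disjoint compact intervals $I_n\subset(0,\tau_n]$ with
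\[
\mu^{N_n}(I_n)\ge1-\eps_n^p .
\]
For finitely supported $x\in U_p$ and for Dirichlet polynomials $f$, define
\[
Jx=\sum_nc_{N_n}^{-1/p}\,2^{-N_ns}J_nx_n,\qquad Rf=\big(c_{N_n}^{1/p}R_n\Pi_{N_n}f\big)_n .
\]
Since each $J_nx_n$ is supported on odd integers, $RJ=\Id$.

The $n$-th term $g_n$ of $Jx$ satisfies $\|g_n\|_I\le\mu^{N_n}(I)^{1/p}\|x_n\|_{E_n}$ for every $I$. Split the function $\sigma\mapsto\|(g_n)_\sigma\|_{\cH^p}$ into its parts on $I_n$ and off $I_n$. The first parts have disjoint supports, so
\[
\|Jx\|\le\Big(\sum_n\|x_n\|_{E_n}^p\Big)^{1/p}+\sum_n\eps_n\|x_n\|_{E_n}\le(1+\eps)\|x\|_{U_p}.
\]

Next, $\Pi_N(f_\sigma)=2^{-N\sigma}(\Pi_Nf)_\sigma$. Hence \eqref{eq:Rn} gives
\[
2^{-N_n\sigma}\|R_n\Pi_{N_n}f\|_{E_n}\le(1+2\eps)\|f_\sigma\|_{\cH^p}\qquad(\sigma\in I_n).
\]
Integrating the $p$-th powers over $I_n$, we find
\[
(1-\eps_n^p)\,c_{N_n}\|R_n\Pi_{N_n}f\|_{E_n}^p\le(1+2\eps)^p\|f\|_{I_n}^p .
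\]
Summing over $n$ yields $\|R\|\le(1+2\eps)/(1-\eps)$. It remains to take $\eps$ small.
\end{proof}

In the other direction we cut $f$ into widely spaced de la Vall\'ee Poussin blocks, as Lusky does for weighted spaces in the disc \cite{Lus}.

\begin{lemma}\label{lem:outof}
For $1\le p<\infty$, we have $\cA^p_\mu\prec U_p$.
\end{lemma}

\begin{proof}
We construct $1=L_1<L_2<\cdots\to\infty$ and $\sigma_1>\sigma_2>\cdots\to0$ such that, for Dirichlet polynomials $f$:
\begin{enumerate}[(a)]
\item $\|f\|_{(0,\sigma_k]}\le2^{-k-3}\|f\|$ if all the frequencies of $f$ are at most $2L_k$;
\item $\|f\|_{(\sigma_k,\infty)}\le2^{-k-3}\|f\|$ if all the frequencies of $f$ are at least $L_{k+1}$.
\end{enumerate}
Given $L_k$, the polynomials in (a) form a finite-dimensional space, on which $\|\cdot\|$ and $\|\cdot\|_{\cH^p}$ are equivalent. As $\|f\|_{(0,\sigma]}\le\mu((0,\sigma])^{1/p}\|f\|_{\cH^p}$, any small enough $\sigma_k$ works. Given $\sigma_k$, Lemma \ref{lem:mult} shows that the polynomials in (b) satisfy
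\[
\|f\|_{(\sigma_k,\infty)}\le\|f_{\sigma_k}\|_{\cH^p}\le e^{-L_{k+1}\sigma_k/2}\|f_{\sigma_k/2}\|_{\cH^p}\le\frac{e^{-L_{k+1}\sigma_k/2}}{\mu((0,\sigma_k/2])^{1/p}}\|f\| ,
\]
so any large enough $L_{k+1}$ works.

Put $L_0=0$. Let $X_k\in\cE_p$ be the space of Dirichlet polynomials with frequencies in $[L_{k-1},2L_k]$, with the norm of $\cA^p_\mu$. Let $I_k=(\sigma_k,\infty)$ for $k=1,2$, and $I_k=(\sigma_k,\sigma_{k-2}]$ for $k\ge3$. No point belongs to more than two of these intervals. By (a) and (b),
\begin{equation}\label{eq:conc}
\|f\|_{(0,\infty)\setminus I_k}\le2^{-k}\|f\|,\quad\text{and so}\quad\|f\|\le2\|f\|_{I_k}\qquad(f\in X_k).
\end{equation}
Splitting as in the previous proof, we obtain for finite sums with $f_k\in X_k$
\[
\Big\|\sum_kf_k\Big\|\le2\Big(\sum_k\|f_k\|^p\Big)^{1/p}+\sum_k2^{-k}\|f_k\|\le3\Big(\sum_k\|f_k\|^p\Big)^{1/p}.
\]
Thus summation is a bounded operator $R:(\bigoplus X_k)_{\ell^p}\to\cA^p_\mu$.

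Let $\Delta_1=V_{L_1}$ and $\Delta_k=V_{L_k}-V_{L_{k-1}}$ for $k\ge2$. For every Dirichlet polynomial $f$ we have $\Delta_kf\in X_k$ and $\sum_k\Delta_kf=f$. The operators $\Delta_k$ commute with translations and have norm at most $6$ on $\cH^p$. By \eqref{eq:conc},
\[
\sum_k\|\Delta_kf\|^p\le2^p\sum_k\|\Delta_kf\|_{I_k}^p\le12^p\sum_k\|f\|_{I_k}^p\le2\cdot12^p\|f\|^p .
\]
So $Jf=(\Delta_kf)_k$ is a bounded right inverse of $R$, and Lemma \ref{lem:U}(i) applies.
\end{proof}

\begin{theorem}\label{MAIN}
Let $\mu$ be a probability measure on $(0,\infty)$ whose support contains $0$. Then
\[
\cA^p_\mu\simeq U_p\qquad\text{for every }1\le p<\infty .
\]
Moreover,
\[
\cH^\infty\simeq U_\infty .
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:into}, \ref{lem:outof} and \ref{lem:U}(ii).

For the second, we know from Corollary \ref{cor:hardy} that $U_\infty\prec\cH^\infty$. Let $X_k\subset\cH^\infty$ be the finite-dimensional space of Dirichlet polynomials with frequencies in $[0,2k]$. The operator $Jf=(V_kf)_k$ maps $\cH^\infty$ into $(\bigoplus X_k)_{\ell^\infty}$, with norm at most $3$. Let $R$ send a bounded sequence $(f_k)$ to its coefficientwise limit along a fixed free ultrafilter. The unit ball of $\cH^\infty$ is compact for this convergence, so $R$ is a contraction into $\cH^\infty$. Since $a_n(V_kf)=a_n(f)$ for $k\ge\log n$, we have $RJ=\Id$. Hence $\cH^\infty\prec U_\infty$ by Lemma \ref{lem:U}(i), and Lemma \ref{lem:U}(ii) concludes the proof.
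\end{proof}

We turn to the consequences announced in the introduction. Recall that a space has the uniform approximation property if and only if all its ultrapowers have the bounded approximation property \cite{Hei}.

\begin{corollary}\label{cor:AP}\leavevmode
\begin{enumerate}[(i)]
\item We have $Y^*\prec\cH^\infty$ for every separable Banach space $Y$. In particular, $\cH^\infty$ fails the approximation property.
\item The duals of $\cH^1$ and $\cA^1_\mu$ fail the approximation property.
\item If $1<p<\infty$ and $p\ne2$, then $\cH^p$ and $\cA^p_\mu$ have ultrapowers without the approximation property. In particular, they fail the uniform approximation property.
\end{enumerate}
\end{corollary}

\begin{proof}
For a separable space $Y$, let $(Y_n)$ be as in Lemma \ref{lem:U}(iii). Parts (i) and (iii) of that lemma give $Y^*\prec U_\infty\simeq\cH^\infty$. Taking for $Y$ the dual of a subspace of $\ell^3$ without the approximation property (Theorem \ref{thm:AP}), we obtain (i).

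Now let $X$ be $\cH^p$ or $\cA^p_\mu$, with $p\ne2$ finite, so that $U_p\prec X$. Let $Y\subset\ell^p$ fail the approximation property. If $p=1$, then
\[
Y^*\prec\Big(\bigoplus Y_n^*\Big)_{\ell^\infty}=\Big(\Big(\bigoplus Y_n\Big)_{\ell^1}\Big)^*\prec U_1^*\prec X^* .
\]
The approximation property passes from a dual to its predual \cite[Section 1.e]{LT}, so $Y^*$ fails it. This proves (ii).

If $p>1$, then $Y$ is reflexive. It embeds canonically in the ultraproduct $(Y_n)_{\mathcal U}$ along a free ultrafilter, and the weak limit along $\mathcal U$ is a left inverse of this embedding. We have $Y_n\prec_CX$ with $C$ independent of $n$. Taking ultraproducts of the corresponding operators gives $Y\prec(Y_n)_{\mathcal U}\prec(X)_{\mathcal U}$, which proves (iii).
\end{proof}

\begin{corollary}\label{cor:class}
Let $1\le p,q<\infty$ with $p\ne2$.
\begin{enumerate}[(i)]
\item $\cA^p_\mu\simeq\cA^q_\nu$ if and only if $p=q$.
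\item $\cA^p_\mu$ is isomorphic neither to $\cH^p$ nor to a complemented subspace of an $L^p$-space.
\item The duals of $\cH^p$ and $\cA^p_\mu$ are isomorphic neither to $\cH^q$ nor to $\cA^q_\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the usual gliding hump argument, every infinite-dimensional closed subspace of $U_p$ contains $\ell^p$. So $U_p$ contains $\ell^t$ only for $t=p$, and (i) follows from Theorem \ref{MAIN}. The functions $\mathfrak p_j^{-s}$ span a copy of $\ell^2$ in $\cH^p$, by Khinchin's inequality, which gives the first half of (ii). The second half follows from Corollary \ref{cor:AP}, since ultrapowers of $L^p$-spaces and duals of $L^1$-spaces have the approximation property.

For (iii), let $X$ be $\cH^p$ or $\cA^p_\mu$. Suppose first that $p<2$. For each $t\in(p,2)$, the spaces $\ell^t_n$ are uniformly complemented in $X$, by Theorem \ref{thm:embed} and because $U_p\prec X$. Hence $X^*$ contains the spaces $\ell^{t'}_n$ uniformly, for infinitely many values $t'>2$. By Theorem \ref{thm:embed}, $X^*$ embeds in no $L^q$-space with $q<\infty$.

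Suppose now that $p>2$ and $X^*\simeq Z$, where $Z$ is $\cH^q$ or $\cA^q_\nu$. As $\ell^{p'}\prec X^*$, Theorem \ref{thm:embed} forces $q<2$. By reflexivity, $Z^*\simeq X$ embeds in an $L^p$-space. This contradicts the first case, applied to $Z$.
\end{proof}

\begin{remark}
For $1\le p<\infty$, $p\ne2$, we have shown that $\cH^p$ contains every $\cA^p_\mu$ as a complemented subspace and is isomorphic to none of them. We have not identified $\cH^p$ itself in this range. In view of Theorem \ref{thm:local}, the natural question is which infinite-dimensional subspaces of $L^p$ are isomorphic to complemented subspaces of $\cH^p$.
\end{remark}

\end{document}
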